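\documentclass[leqno,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
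\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\gss}{g_{\mathrm{ss}}}

\begin{document}
\title{The smallest abelian variety containing a finite group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the isogeny classes of $p$-divisible groups in which a given finite commutative group scheme $G$ over an algebraically closed field of characteristic $p$ occurs as a subgroup. This gives a formula for the least dimension of an abelian variety containing $G$. If $G$ is local-local and killed by $p$, we show that this dimension exceeds the lower bound imposed by the Lie algebras of $G$ and its dual by at most one, even if the abelian variety is required to be supersingular.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Every finite commutative group scheme $G$ over $k$ is a subgroup of an abelian variety (see Oort \cite{OortCGS}, and \cite[Th\'eor\`eme 3.1.1]{BBM} for Raynaud's version over a general base). This article is about the quantitative form of this theorem. We ask for the least dimension $g(G)$ of such an abelian variety, and more precisely for the Newton polygons which it can have. To our knowledge neither has been determined before.

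There are two evident constraints. The first is that $g(G)$ is at least
\[
\delta(G):=\max(\dim\Lie G,\ \dim \Lie G^\vee),
\]
where $G^\vee$ is the Cartier dual. The second is that the Newton polygon of an abelian variety is symmetric. One can always satisfy it by embedding $G$ into a $p$-divisible group $X$ and passing to $X\times X^\vee$, but this may double the dimension. So the question is how much of the symmetry condition is visible on a finite subgroup.

The closest earlier work concerns the case where $G$ is required to be the whole $p$-kernel of a $p$-divisible group. For this case Harashita \cite{Harashita} and Viehmann \cite{Viehmann} describe the generic Newton polygon, the results of G\"ortz, He and Nie \cite{GHN} decide whether the isoclinic polygon occurs, and Ziegler \cite{Ziegler} gives a criterion for an arbitrary polygon. Muller \cite{Muller} has recently given a combinatorial criterion for principally polarized supersingular abelian varieties. Here $G$ is an arbitrary subgroup, so that it does not fix the height of the ambient group. We impose no condition on polarizations.

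\medskip

The problem reduces at once to the case that $G$ is local-local, meaning that $G$ and $G^\vee$ are connected (cf.\ Proposition \ref{Reduction}). For such $G$ we also consider the least dimension $\gss(G)$ of a supersingular abelian variety containing $G$. The formula for $\gss(G)$ needs less notation than the one for $g(G)$, so we state only the former here. By an \emph{$\alpha$-chain} in $G$ we mean an increasing family $(G_j)_{j\in\BZ}$ of subgroup schemes, equal to $0$ for small $j$ and to $G$ for large $j$, such that each $G_{j+1}/G_j$ is a power of $\alpha_p$.

\begin{theorem}[cf.\ Theorem \ref{AVTheorem}] \label{AVIntro}
Let $G\neq 0$ be local-local of order $p^e$.
\begin{enumerate}[(i)]
\item We have
\[
\gss(G)=\min\ \sum_{j\in \BZ}\delta(G_{j+1}/G_{j-1})\ -\ e,
\]
where the minimum is taken over the $\alpha$-chains in $G$.
\item If $G$ is killed by $p$, then $\delta(G)\leq g(G)\leq \gss(G)\leq \delta(G)+1$.
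\item For any $G$, both $g(G^l)$ and $\gss(G^l)$ differ from $l\delta(G)$ by a bounded amount as $l\to\infty$.
\end{enumerate}
\end{theorem}

Both values in (ii) occur. For a local-local truncated Barsotti--Tate group of level one we get $g(G)=\delta(G)+1$, unless $G$ is itself the $p$-kernel of an abelian variety (cf.\ Corollary \ref{BT1}). For instance, there is a $p$-divisible group $X$ such that $X^l$ lies in no abelian variety of dimension less than $10l$, whereas $g(X^l[p])=5l+1$.

\medskip

The proof goes through the corresponding question for a single isogeny class. We say that $G$ \emph{occurs} in a Newton polygon $\CP$ if it embeds into some $p$-divisible group with this polygon. In order to compare groups of different heights, we draw the Newton polygon of a group of dimension $d$ and codimension $c$ as a convex path from $(c,0)$ to $(0,d)$ in the positive quadrant (cf.\ Subsection \ref{NPSection}).

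\begin{theorem}[cf.\ Theorem \ref{MainTheorem2}] \label{PolygonIntro}
Let $G\neq 0$ be local-local. Among the Newton polygons with slopes in $(0,1)$ in which $G$ occurs there is a lowest one $\CP_G$. It has dimension $\dim\Lie G$ and codimension $\dim\Lie G^\vee$. If $G$ is killed by $p$, then $G$ occurs in every polygon which lies strictly above $\CP_G$.
\end{theorem}

For polygons which touch $\CP_G$, and for $G$ not killed by $p$, our answer is less explicit. It is the necessary and sufficient criterion of Theorem \ref{MainTheorem}, which asks for the existence of certain filtrations.

\medskip

We outline the arguments. Under contravariant Dieudonn\'e theory, an embedding of $G$ into a $p$-divisible group is a surjection from a torsion-free Dieudonn\'e module $M$ onto the Dieudonn\'e module $N$ of $G$. Such an $M$ has as many relations as generators, so it is obtained by keeping some of the relations of $N$. A general choice of these gives $\CP_G$ (Section \ref{GenericSection}).

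If $M$ is isoclinic, it carries a filtration on which Frobenius and Verschiebung have fixed degrees. This filtration goes back to Manin \cite{Manin} and to de Jong and Oort \cite{dJO}. The technique of transferring it to $M/pM$, and conversely of constructing an isoclinic lift from a filtration on $M/pM$, is due to Ziegler \cite{Ziegler}. For a general $N$ the height of $M$ is unknown. We attach to any filtration on $N$ a number, its width, which measures the height needed to lift it (Section \ref{FiltrationSection}). This gives the exact criterion.

For the last assertion of Theorem \ref{PolygonIntro} we place $M$ between a cyclic Dieudonn\'e module and its conductor, using valuations in the manner of Lau, Nicole and Vasiu \cite{LNV} (Section \ref{CyclicSection}). We then replace the single relation of the cyclic module by one with a higher Newton polygon. The results on isogeny classes are assembled in Section \ref{MainSection} and applied to abelian varieties in Section \ref{AVSection}.

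\section{Preliminaries}

\subsection{Setup}

We use the following notation and standard facts (cf.\ \cite{Demazure}).

\begin{itemize}
\item $W$ is the ring of Witt vectors of $k$, with Frobenius $\sigma$, fraction field $L$, valuation $\ord$ and Teichm\"uller lifts $[a]$.
\item $D=L[F,F^{-1}]$ is the skew Laurent polynomial ring with $Fa=\sigma(a)F$. We put $V=pF^{-1}$. The Dieudonn\'e ring $E=W[F,V]$ consists of the $\sum a_iF^i$ with $\ord a_i\geq \max(0,-i)$ for all $i$.
\item $R$ is the completion of $E$ at the ideal $(F,V)$. It is local with maximal ideal $\Fm=(F,V)$. Each of its elements is uniquely a series $\sum_{i,j\geq 0}[a_{ij}]F^iV^j$. Modules are left modules.
\item A \emph{slope} is a rational number $\lambda\in(0,1)$. We write $\lambda=m_\lambda/(m_\lambda+n_\lambda)$ with coprime positive integers $m_\lambda$ and $n_\lambda$.
\item $w_\lambda$ is the valuation on $D$ given by $w_\lambda(\sum a_iF^i)=\min_i(\ord a_i+i\lambda)$. Thus $w_\lambda(V)=1-\lambda$. It extends from $E$ to $R$ by continuity.
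\item The graded ring of $R$ for $w_\lambda$ is the skew polynomial ring $S=k[F,V]$, in which $Fa=a^pF$, $Va^p=aV$ and $FV=VF$. Hence $R$ is a noetherian domain. We denote its skew field of fractions by $Q$ and the valuation ring of $w_\lambda$ in $Q$ by $\CO_\lambda$.
\item A \emph{finite module} is an $R$-module of finite length. A \emph{lattice} is an $R$-module which is free of finite rank over $W$. For a module $M$ of either kind we call $\dim_k M/FM$ its \emph{dimension} and $\dim_k M/VM$ its \emph{codimension}. The rank of a lattice is the sum of the two.
\item Contravariant Dieudonn\'e theory identifies local-local finite group schemes with finite modules, and $p$-divisible groups without \'etale and multiplicative part with lattices. Embeddings correspond to surjections. The finite module of $G$ has dimension $\dim\Lie G$ and codimension $\dim\Lie G^\vee$.
\end{itemize}

The rings $\CO_\lambda$, $R/FR=k[[V]]$ and $R/VR=k[[F]]$ are non-commutative discrete valuation rings. For $0\neq q\in \CO_\lambda$ the module $\CO_\lambda/\CO_\lambda q$ has length $(m_\lambda+n_\lambda)w_\lambda(q)$.

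\subsection{Presentations of lattices}

The Koszul complex
\begin{equation} \label{Koszul}
0\to R\to R^2\to R\to k\to 0,
\end{equation}
with maps $q\mapsto (qV,-qF)$ and $(q,q')\mapsto qF+q'V$, is exact because its graded version is. The same holds for its analogue for right modules.

\begin{lemma} \label{Presentation}
\begin{enumerate}[(i)]
\item Every lattice $M$ has a resolution $0\to R^a\to R^a\to M\to 0$.
\item If an endomorphism $A$ of $R^a$ is injective modulo $F$ and injective modulo $V$, then its cokernel is a lattice.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): By the Koszul complex, $\Tor_2^R(k,M)$ is the common kernel of $F$ and $V$ on $M$, which is zero. So the minimal free resolution of $M$ has length at most one. Its two terms have the same rank since $M$ is a torsion $R$-module.

(ii): Suppose that $Fy=A(z)$ with $y,z\in R^a$. Then $z=Fz'$ for some $z'$, and so $y=A(z')$. Thus $F$ is injective on the cokernel $M$, and likewise $V$. The spaces $M/FM$ and $M/VM$ are finite-dimensional, hence so is $M/pM$. Being finitely generated over $R$, the module $M$ is $p$-adically complete and separated. So it is free of finite rank over $W$.
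\end{proof}

\subsection{Newton polygons} \label{NPSection}

A \emph{Newton polygon} $\CP$ is a finite multiset of slopes. For a slope $\lambda$ put $f_\lambda=F^{n_\lambda}-V^{m_\lambda}$. Then $R/Rf_\lambda$ is a lattice of dimension $m_\lambda$ and codimension $n_\lambda$. By the Dieudonn\'e--Manin classification, every lattice contains a submodule of finite colength isomorphic to $\bigoplus_{\lambda\in\CP}R/Rf_\lambda$ for a unique $\CP$, its Newton polygon. Note that multiplicities count simple factors.

Put $f_\CP=\prod_{\lambda\in\CP}f_\lambda$. The module $R/Rf_\CP$ is a successive extension of the $R/Rf_\lambda$, so it is a lattice with Newton polygon $\CP$. For any slope $\lambda$ we let
\[
h_\lambda(\CP):=w_\lambda(f_\CP)=\sum_{\lambda'\in\CP}\min\bigl(\lambda n_{\lambda'},(1-\lambda)m_{\lambda'}\bigr).
\]
This is a concave piecewise linear function of $\lambda$ whose break points are the slopes of $\CP$. If $\CP$ has dimension $d=\sum m_{\lambda'}$ and codimension $c=\sum n_{\lambda'}$, then
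\begin{equation} \label{hBound}
h_\lambda(\CP)\leq \min(\lambda c,(1-\lambda)d)\leq \max(c,d)\cdot\min(\lambda,1-\lambda).
\end{equation}

\begin{definition}
A polygon $\CP'$ \emph{lies above} $\CP$ if $h_\lambda(\CP')\geq h_\lambda(\CP)$ for all $\lambda\in\CP$. It lies \emph{strictly above} $\CP$ if all these inequalities are strict.
\end{definition}

To picture this, draw $\CP$ as the path which starts at $(c,0)$ and runs through the vectors $(-n_\lambda,m_\lambda)$ in the order of increasing $\lambda$. The map $(i,j)\mapsto(c-i+j,j)$ turns this path into the usual Newton polygon. The number $h_\lambda(\CP)$ is the minimum of $\lambda i+(1-\lambda)j$ on the path. So $\CP'$ lies above $\CP$ if and only if it is contained in $\CP+\BR_{\geq 0}^2$, and strictly above if moreover it does not meet $\CP$. In particular, lying above is a partial order.

\begin{definition}
A finite module \emph{occurs} in $\CP$ if it is a quotient of a lattice with Newton polygon $\CP$.
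\end{definition}

\section{The Newton polygon of a finite module} \label{GenericSection}

We first express $h_\lambda$ as a length. In this form it can only decrease under surjections.

\begin{lemma} \label{LengthLemma}
Let $M$ be a lattice with Newton polygon $\CP$. For every slope $\lambda$ we have
\[
\length(\CO_\lambda\otimes_R M)=(m_\lambda+n_\lambda)\,h_\lambda(\CP).
\]
\end{lemma}
\begin{proof}
If $T$ is a lattice or a finite module, then the $\CO_\lambda$-modules $\Tor_i^R(\CO_\lambda,T)$ are finitely generated and torsion, and they vanish for $i>2$. The alternating sum $\chi(T)$ of their lengths is additive in short exact sequences.

Tensor \eqref{Koszul} with $\CO_\lambda$. The homology in degree $0$ is $\CO_\lambda/(\CO_\lambda F+\CO_\lambda V)$, and in degree $2$ it is zero. In degree $1$ it is $\{q\in Q\mid qF,qV\in\CO_\lambda\}/\CO_\lambda$. The two non-zero terms both have length $\min(m_\lambda,n_\lambda)$. Hence $\chi$ vanishes on finite modules, and so
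\[
\chi(M)=\sum_{\lambda'\in\CP}\chi(R/Rf_{\lambda'})=(m_\lambda+n_\lambda)\,h_\lambda(\CP).
\]
Finally, the matrix in Lemma \ref{Presentation}(i) is invertible over $Q$. So $\Tor_i^R(\CO_\lambda,M)=0$ for $i>0$.
\end{proof}

\begin{construction} \label{GenericCons}
Let $N\neq 0$ be a finite module of dimension $d$ and codimension $c$. Choose a surjection $R^a\to N$ with kernel $K$. Let $\CO$ run through the finite set consisting of $R/FR$, $R/VR$ and the $\CO_\lambda$ with $m_\lambda+n_\lambda\leq c+d$. Let $K_\CO\subset \CO^a$ be the submodule generated by the image of $K$. Since $K$ contains $\Fm^sR^a$ for some $s$, the module $K_\CO$ is free of rank $a$. Let $\bar K_\CO$ be its reduction modulo the maximal ideal of $\CO$. This is an $a$-dimensional vector space over a skew field, and it is spanned by the image of $K$.

We choose $\rho_1,\dots,\rho_a\in K$ successively such that their images are linearly independent in every $\bar K_\CO$. At each step this means avoiding finitely many proper $k$-subspaces of $K/pK$, which is possible as $k$ is infinite. We put $M=R^a/\sum_i R\rho_i$. This module surjects onto $N$.
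\end{construction}

\begin{proposition} \label{GenericProp}
The module $M$ of Construction \ref{GenericCons} is a lattice of dimension $d$ and codimension $c$. Every polygon in which $N$ occurs lies above the Newton polygon of $M$.
\end{proposition}
\begin{proof}
By Nakayama's lemma the $\rho_i$ form a basis of each $K_\CO$. Thus $\CO\otimes_RM=\CO\otimes_RN$. For $\CO=R/FR$ and $\CO=R/VR$ this gives the first assertion, by Lemma \ref{Presentation}(ii).

A slope $\lambda$ of $M$ satisfies $m_\lambda+n_\lambda\leq c+d$. So if a lattice $M'$ surjects onto $N$, then $\CO_\lambda\otimes_R M'$ surjects onto $\CO_\lambda\otimes_RM$. Now apply Lemma \ref{LengthLemma}.
\end{proof}

In particular the Newton polygon of $M$ depends only on $N$. We denote it by $\CP_N$, or by $\CP_G$ if $N$ is the Dieudonn\'e module of $G$.

\section{Filtrations on finite modules} \label{FiltrationSection}

In this section we fix a slope $\lambda$ and write $(m,n)=(m_\lambda,n_\lambda)$. We filter $R$ by the integer-valued function $(m+n)w_\lambda$. So in $S=\gr R$ the elements $F$ and $V$ have degrees $m$ and $n$.

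\subsection{Definitions}

\begin{definition}
A \emph{filtration of slope $\lambda$} on a finite module $N$ is a decreasing family $(N^j)_{j\in\BZ}$ of $W$-submodules, equal to $N$ for small $j$ and to $0$ for large $j$, such that $FN^j\subset N^{j+m}$ and $VN^j\subset N^{j+n}$ for all $j$.
\end{definition}

For such a filtration, $\gr N$ is a graded $S$-module. Let $u_j$ and $v_j$ be the dimensions of the parts of degree $j$ of $\gr N/F\gr N$ and $\gr N/V\gr N$. Define $\omega\colon\BZ\to\BZ_{\geq 0}$ by $\omega(j)=0$ for small $j$ and by
\begin{equation} \label{Recursion}
\omega(j)=\max\bigl(\omega(j-m)+u_j,\ \omega(j-n)+v_j\bigr).
\end{equation}
This function is bounded since almost all $u_j$ and $v_j$ vanish. It does not decrease when $m$ or $n$ is added to $j$. As $m$ and $n$ are coprime, it is therefore equal to its maximum for all large $j$.

\begin{definition}
The \emph{width} of the filtration is the maximum of $\omega$.
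\end{definition}

\begin{example} \label{HalfExample}
For $\lambda=1/2$ the width is $\sum_j\max(u_j,v_j)$.
\end{example}

\subsection{Filtrations associated to lattices}

\begin{proposition} \label{Necessity}
Let $M$ be a lattice whose Newton polygon consists of $r$ copies of $\lambda$. Then every finite quotient $N$ of $M$ has a filtration of slope $\lambda$ and width at most $r$.
\end{proposition}
\begin{proof}
The simple isocrystal of slope $\lambda$ is spanned by vectors $e_j$ for $j\in\BZ$, subject to $pe_j=e_{j+m+n}$, with $Fe_j=e_{j+m}$ and $Ve_j=e_{j+n}$. We filter it by the modules $\sum_{i\geq j}We_i$. Since $M[1/p]$ is a sum of $r$ copies of it, we get a filtration on $M[1/p]$. We give $M$ the induced filtration and $N$ its image.

The numbers $\omega'(j)=\dim\gr_jM$ are at most $r$ and vanish for small $j$. The operators $F$ and $V$ are injective on $\gr M$, and $\gr M$ surjects onto $\gr N$. Hence $\omega'(j)-\omega'(j-m)\geq u_j$ and $\omega'(j)-\omega'(j-n)\geq v_j$. By induction on $j$ we get $\omega(j)\leq\omega'(j)\leq r$.
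\end{proof}

\subsection{Lattices associated to filtrations}

Now let $N\neq 0$ be a finite module with a filtration of slope $\lambda$ and width $r$. We build a lattice by choosing relations of $\gr N$ in suitable degrees and lifting them.

\begin{construction} \label{LiftCons}
Put $U_j=\omega(j)-\omega(j-m)$ and $U'_j=\omega(j)-\omega(j-n)$. Almost all of these numbers vanish, and $U_j\geq u_j$ and $U'_j\geq v_j$ by \eqref{Recursion}.

Choose a filtered free $R$-module $P$ with basis $e_1,\dots,e_a$ and a filtered homomorphism $P\to N$ such that $\gr P\to\gr N$ is surjective. By adding basis vectors we arrange that for each $j$ at least $\max(U_j-u_j,U'_j-v_j)$ basis vectors of degree $j$ map to zero. We call the basis vectors which map to zero \emph{spare}.

Let $K$ be the kernel of $P\to N$. By descending induction on $j$, each map $P^j\to N^j$ is surjective. Hence $\gr K$ is the kernel of $\gr P\to\gr N$. Finally we put $a(t)=\sum_it^{\deg e_i}$ and
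\[
b(t)=a(t)-(1-t^m)(1-t^n)\sum_j\omega(j)t^j.
\]
This is a Laurent polynomial. It equals both $a(t)-(1-t^n)\sum_j U_jt^j$ and $a(t)-(1-t^m)\sum_j U'_jt^j$.
\end{construction}

\begin{lemma} \label{RelationLemma}
There are homogeneous elements $\rho_1,\dots,\rho_a\in\gr K$ with $\sum_it^{\deg\rho_i}=b(t)$ which are linearly independent over $k[V]$ in $\gr P/F\gr P$ and linearly independent over $k[F]$ in $\gr P/V\gr P$.
\end{lemma}
\begin{proof}
The image of $\gr K$ in $\gr P/F\gr P$ is a graded submodule of a free $k[V]$-module, with quotient $\gr N/F\gr N$. So it is free of rank $a$. Comparing Hilbert series shows that the degrees of a homogeneous basis are enumerated by $a(t)-(1-t^n)\sum_j u_jt^j$. We can take this basis to contain the spare vectors. For each $j$ we multiply $U_j-u_j$ of the original spare vectors of degree $j$ by $V$. The family remains independent, and its degrees are now enumerated by $b(t)$. We lift it to homogeneous elements $\alpha_1,\dots,\alpha_a$ of $\gr K$.

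Exchanging the roles of $F$ and $V$, we get homogeneous elements $\beta_1,\dots,\beta_a$ of $\gr K$ which are independent modulo $V$. Their degrees are also enumerated by $b(t)$, so we can number them such that $\deg\beta_i=\deg\alpha_i$.

We claim that $\rho_i=\alpha_i+z\beta_i$ works for all but finitely many $z\in k^*$. The $\rho_i$ define a homomorphism from a graded free $k[V]$-module to $\gr P/F\gr P$. In large degrees the source and the target have the same dimension, and $V$ acts bijectively on both. So this homomorphism is injective if it is bijective in $n$ fixed consecutive large degrees. We have $V^l\rho_i=V^l\alpha_i+z^{p^{-l}}V^l\beta_i$. Thus in each of these degrees the determinant is a polynomial in a $p$-power root of $z$, and it does not vanish at $z=0$. Hence the $\rho_i$ are independent modulo $F$ for almost all $z$. The same argument for $z^{-1}\rho_i=\beta_i+z^{-1}\alpha_i$ shows that they are independent modulo $V$ for almost all $z$.
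\end{proof}

\begin{proposition} \label{Sufficiency}
The module $N$ is a quotient of a lattice whose Newton polygon consists of $r$ copies of $\lambda$.
\end{proposition}
\begin{proof}
Lift the $\rho_i$ to elements of $K$. These define a homomorphism $A\colon P_1\to P$ of filtered free $R$-modules whose cokernel $M$ surjects onto $N$. Since $\gr A$ is injective modulo $F$, it is injective. Hence $A$ is injective and strictly compatible with the filtrations. So the quotient filtration $(M^j)$ on $M$ is complete and separated, and $\gr M$ is the cokernel of $\gr A$. Its Hilbert series is
\[
\frac{a(t)-b(t)}{(1-t^m)(1-t^n)}=\sum_j\omega(j)t^j.
\]

As in the proof of Lemma \ref{Presentation}(ii), the operators $F$ and $V$ are injective on $\gr M$, and hence on $M$. For large $j$ all the spaces $\gr_jM$ have dimension $r$. By completeness it follows that
\[
FM^j=M^{j+m},\qquad VM^j=M^{j+n},\qquad pM^j=M^{j+m+n}
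\]
for such $j$. So $M^j$ is a free $W$-module of rank $r(m+n)$ with $F^{m+n}M^j=p^mM^j$. Since it has finite colength in the torsion-free module $M$, the claim follows.
\end{proof}

\section{Cyclic lattices} \label{CyclicSection}

In this section $M\neq 0$ is a lattice with Newton polygon $\CP$, dimension $d$ and codimension $c$. We write $\CN=M[1/p]=\bigoplus_\lambda\CN_\lambda$ for the slope decomposition. We put $\tau_\lambda=p^{-m_\lambda}F^{m_\lambda+n_\lambda}$ and
\[
\Sigma=\bigcup_{\lambda\in\CP}\{y\in\CN\mid\tau_\lambda y=y\},\qquad
\Fc=\{\varphi\in D\mid w_\lambda(\varphi)>h_\lambda(\CP)-1\text{ for all }\lambda\in\CP\}.
\]
The set $\Sigma$ is a finite union of finite-dimensional $\BQ_p$-vector spaces. The set $\Fc$ plays the role of the conductor of a plane curve singularity. The two lemmas below are forms of results on cyclic Dieudonn\'e modules in \cite{LNV}; see also \cite{Manin} and, for the supersingular case, \cite{LiOort}. We prove them in the form which we need.

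\begin{lemma} \label{Enlargement}
There is an $x\in\CN$ such that $M\subset Rx$ and $Rx\cap\Sigma=M\cap\Sigma$.
\end{lemma}
\begin{proof}
Consider the lattices $M'\subset \CN$ with $M\subset M'$ and $M'\cap\Sigma=M\cap\Sigma$. Suppose that there is an infinite strictly increasing chain of them, with union $U$. Since $W$ is complete, $U$ is the direct sum of a finite free $W$-module and the $L$-vector space $U_0=\bigcap_jp^jU$ (cf.\ \cite{Kaplansky}). So $U_0$ is a non-zero subisocrystal of $\CN$. It contains a non-zero $y\in\Sigma$. Then all $p^{-j}y$ lie in $U\cap\Sigma\subset M$, which is absurd. Hence there is a maximal such lattice $M_0$.

The subspaces $FM_0/pM_0$ and $VM_0/pM_0$ of $M_0/pM_0$ have complementary dimensions. So the space
\[
(F^{-1}M_0\cap V^{-1}M_0)/M_0\cong(VM_0\cap FM_0)/pM_0
\]
has the same dimension as $M_0/\Fm M_0$. Every line in it defines a lattice between $M_0$ and $p^{-1}M_0$. On the other hand, $\Sigma\cap p^{-1}M_0$ is a finite union of finitely generated $\BZ_p$-modules, so its image in $p^{-1}M_0/M_0$ is finite. If $\dim M_0/\Fm M_0\geq 2$, then some line meets this image only in $0$. This contradicts maximality. So $M_0$ is generated by one element.
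\end{proof}

\begin{lemma} \label{Conductor}
Let $x\in\CN$ be such that $M_0=Rx$ spans $\CN$. Then $\Fc x$ is contained in the $W$-span of $M_0\cap\Sigma$.
\end{lemma}
\begin{proof}
We first describe the annihilator of $x$. The vectors $x,\dots,F^{c-1}x$ give a basis of $M_0/VM_0$, and $x,\dots,V^{d-1}x$ give a basis of $M_0/FM_0$. Hence both
\[
(V^dx,\dots,Vx,x,Fx,\dots,F^{c-1}x)\quad\text{and}\quad(V^{d-1}x,\dots,Vx,x,Fx,\dots,F^cx)
\]
are $W$-bases of $M_0$. Expressing $F^cx$ in the first one gives an element $f=\sum_{i=-d}^ca_iF^i\in E$ with $fx=0$ and $a_c=1$. Since the second family is a basis, $\ord a_{-d}=d$. Reducing the relation modulo $V$ and then modulo $F$ shows that $\ord a_i>\max(0,-i)$ for $-d<i<c$. By Lemma \ref{Presentation}(ii), $R/Rf$ is a lattice of rank $c+d$, so it equals $M_0$. Similarly $D/Df=\CN$.

By Lemma \ref{LengthLemma} we have $w_\lambda(f)=h_\lambda(\CP)$ for all slopes $\lambda$. It follows that the lower convex hull of the points $(i,\ord a_i)$ is the graph of the function
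\[
\nu(i)=\max_{\lambda\in\CP}\bigl(h_\lambda(\CP)-i\lambda\bigr),\qquad -d\leq i\leq c,
\]
and that it has one edge for each distinct slope of $\CP$. Note that $\nu(i)\geq\max(0,-i)$.

For $\lambda\in\CP$ let $U_\lambda=\{\varphi x\mid \varphi\in D,\ w_\lambda(\varphi)>h_\lambda(\CP)-1\}$, and put $H=\bigcap_{\lambda\in\CP} U_\lambda$. Then $\Fc x\subset H$. We claim that $H\subset M_0$.

For a non-zero $\psi=\sum b_iF^i\in D$, call the difference between the largest and the smallest $i$ with $\ord b_i+i\lambda=w_\lambda(\psi)$ the \emph{$\lambda$-spread} of $\psi$. It is additive in products, and it does not change when one adds an element of larger valuation. Now let $0\neq y\in H$ and write $y=\varphi x$ with $\varphi=\sum_{i=-d}^{c-1}b_iF^i$. Let
\[
t=\min_i\,(\ord b_i-\nu(i)),
\]
and let $T\subset[-d,c-1]$ be the set of indices at which this minimum is attained.

Suppose that $t\leq-1$. Let $[i_0,i_1]$ be the interval under the edge belonging to some $\lambda\in\CP$, and assume that it meets $T$. Then $w_\lambda(\varphi)=h_\lambda(\CP)+t$, and this value is attained exactly at the indices in $T\cap[i_0,i_1]$. Since $y\in U_\lambda$, we can write $\varphi=\psi f+\varphi'$ with $w_\lambda(\varphi')>h_\lambda(\CP)-1\geq w_\lambda(\varphi)$. So the $\lambda$-spread of $\varphi$ is at least that of $f$, which is $i_1-i_0$. Thus both $i_0$ and $i_1$ lie in $T$. Passing from each edge to the next, we find $c\in T$, a contradiction. Hence $t>-1$. This gives $\ord b_i\geq\max(0,-i)$ for all $i$, so that $\varphi\in E$ and $y\in M_0$. The claim is proved.

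The module $U_\lambda$ contains $p^sM_0$ for large $s$ and satisfies $\tau_\lambda U_\lambda=U_\lambda$. For $\lambda'\neq\lambda$, either $\tau_\lambda$ or its inverse is topologically nilpotent on $\CN_{\lambda'}$. Hence $\CN_{\lambda'}\subset U_\lambda$, and therefore $H=\bigoplus_\lambda(U_\lambda\cap\CN_\lambda)$. By the claim each summand is a finite free $W$-module. As $\tau_\lambda$ acts bijectively on it and $k$ is algebraically closed, it has a basis fixed by $\tau_\lambda$. So $H$ is spanned by elements of $M_0\cap\Sigma$.
\end{proof}

\begin{proposition} \label{Exchange}
There is an $x\in\CN$ with $\Fc x\subset M\subset Rx$. Given such an $x$, let $K\subset M$ be a submodule of finite colength and $\CP'$ a Newton polygon with $f_{\CP'}x\in K$. Then $M/K$ occurs in $\CP'$.
\end{proposition}
\begin{proof}
The first assertion follows from Lemmas \ref{Enlargement} and \ref{Conductor}. For the second, let $I=\{\varphi\in R\mid\varphi x\in M\}$. This left ideal has finite colength and contains $f_{\CP'}$. So $I/Rf_{\CP'}$ is a submodule of finite colength of $R/Rf_{\CP'}$, and hence a lattice with Newton polygon $\CP'$. The map $\varphi\mapsto\varphi x$ induces a surjection from it onto $M/K$.
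\end{proof}

\section{Existence of embeddings} \label{MainSection}

We can now prove the results on isogeny classes.

\begin{theorem} \label{MainTheorem}
Let $\CP$ be a Newton polygon with distinct slopes $\lambda_1,\dots,\lambda_s$ of multiplicities $r_1,\dots,r_s$. For a finite module $N$ the following are equivalent:
\begin{enumerate}[(i)]
\item The module $N$ occurs in $\CP$.
\item There are submodules $0=N_0\subset N_1\subset\dots\subset N_s=N$ such that each $N_i/N_{i-1}$ has a filtration of slope $\lambda_i$ and width at most $r_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Let $M\to N$ be a surjection from a lattice with polygon $\CP$. Let $M_i$ be the intersection of $M$ with the part of $M[1/p]$ of slopes $\lambda_1,\dots,\lambda_i$, and let $N_i$ be its image in $N$. Apply Proposition \ref{Necessity} to $M_i/M_{i-1}$.

(ii)$\Rightarrow$(i): By Proposition \ref{Sufficiency}, each $N_i/N_{i-1}$ is a quotient of a lattice whose polygon consists of $r_i$ copies of $\lambda_i$. (If the width is less than $r_i$, add copies of $R/Rf_{\lambda_i}$.) By induction it suffices to prove the following. Let $0\to N'\to N\to N''\to 0$ be exact and let $M'\to N'$ and $M''\to N''$ be surjections from lattices. Then some extension of $M''$ by $M'$ surjects onto $N$.

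By Lemma \ref{Presentation}(i) the functor $\Ext^2_R(M'',-)$ vanishes. So the class of $N\times_{N''}M''$ in $\Ext^1_R(M'',N')$ lifts to $\Ext^1_R(M'',M')$. The corresponding extension surjects onto $N\times_{N''}M''$, and hence onto $N$.
\end{proof}

\begin{theorem} \label{MainTheorem2}
Let $N\neq 0$ be a finite module which is killed by $p^r$, and let $\CP$ be a Newton polygon.
\begin{enumerate}[(i)]
\item The module $N$ occurs in $\CP_N$, and this polygon has the same dimension and codimension as $N$.
\item If $N$ occurs in $\CP$, then $h_\lambda(\CP)\geq h_\lambda(\CP_N)$ for all $\lambda\in\CP_N$.
\item If $h_\lambda(\CP)>h_\lambda(\CP_N)+r-1$ for all $\lambda\in\CP_N$, then $N$ occurs in $\CP$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (i) and (ii) are Proposition \ref{GenericProp}. For (iii), write $N=M/K$ for a lattice $M$ with polygon $\CP_N$, and choose $x$ as in Proposition \ref{Exchange}. The hypothesis says that $p^{-r}f_\CP\in\Fc$. Thus $f_\CP x\in p^rM\subset K$, and that proposition applies.
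\end{proof}

Theorem \ref{PolygonIntro} consists of (i), (ii) and the case $r=1$ of (iii).

\begin{corollary}
Let $G$ be any finite commutative group scheme of $p$-power order over $k$. The least height of a $p$-divisible group containing $G$ is $\dim\Lie G+\dim\Lie G^\vee$.
\end{corollary}
\begin{proof}
The \'etale, multiplicative and local-local parts can be treated separately. For the first two the assertion is clear. For the third it follows from Theorem \ref{MainTheorem2}(i), since dimension and codimension cannot increase under surjections.
\end{proof}

\section{Embeddings into abelian varieties} \label{AVSection}

We use the solution of Manin's problem by Honda and Serre (cf.\ \cite{Tate}). It says that a $p$-divisible group over $k$ is isogenous to that of an abelian variety if and only if, for all $\lambda\in[0,1]$, the slopes $\lambda$ and $1-\lambda$ appear in it with the same multiplicity. Dividing the abelian variety by a finite subgroup, one may replace ``isogenous'' by ``isomorphic''. The abelian variety is supersingular if and only if all slopes are $1/2$.

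\begin{proposition} \label{Reduction}
Let $G$ be a finite commutative group scheme over $k$ with local-local part $G'$. For a prime $\ell$ let $e_\ell$ be the larger of the $\BF_\ell$-dimensions of $G[\ell](k)$ and $G^\vee[\ell](k)$. Then $g(G)$ is the maximum of $e_p+g(G')$ and the numbers $\lceil e_\ell/2\rceil$ for $\ell\neq p$.
\end{proposition}
\begin{proof}
An abelian variety $A$ of dimension $g$ and $p$-rank $f$ contains $G$ if and only if $2g\geq e_\ell$ for all $\ell\neq p$, the inequality $f\geq e_p$ holds, and the local-local part of $A[p^\infty]$ contains $G'$. This part is itself the $p$-divisible group of an abelian variety of dimension $g-f$. This gives the lower bound. It is attained by the product of a smallest abelian variety containing $G'$ with ordinary elliptic curves.
\end{proof}

\begin{theorem} \label{AVTheorem}
Let $G\neq 0$ be local-local of order $p^e$, with Dieudonn\'e module $N$.
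\begin{enumerate}[(i)]
\item The number $g(G)$ is the minimum of
\[
\frac12\sum_\lambda(m_\lambda+n_\lambda)\max(r_\lambda,r_{1-\lambda})
\]
over the following data: a chain of submodules $0=N_0\subset\dots\subset N_s=N$, distinct slopes $\lambda_1,\dots,\lambda_s$, and a filtration of slope $\lambda_i$ on each $N_i/N_{i-1}$. Here $r_{\lambda_i}$ is the width of the $i$-th filtration, and $r_\lambda=0$ for all other slopes.
\item The number $\gss(G)$ is the minimum of $\sum_j\delta(G_{j+1}/G_{j-1})-e$ over the $\alpha$-chains in $G$.
\item If $pN=0$, then $\delta(G)\leq g(G)\leq\gss(G)\leq\delta(G)+1$.
\item If $\Fm^sN=0$, then $l\delta(G)\leq g(G^l)\leq\gss(G^l)\leq l\delta(G)+s-1$ for all $l\geq 1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): The displayed number is the dimension of the smallest symmetric polygon which contains each $\lambda$ at least $r_\lambda$ times. So the assertion follows from Theorem \ref{MainTheorem}.

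(ii): By Theorem \ref{MainTheorem}, $\gss(G)$ is the least width of a filtration of slope $1/2$ on $N$. Such filtrations correspond to $\alpha$-chains, with $N^j$ the module of $G/G_j$. The module of $G_{j+1}/G_{j-1}$ is $N^{j-1}/N^{j+1}$. It has dimension $\dim\gr_{j-1}N+u_j$ and codimension $\dim\gr_{j-1}N+v_j$. Summing the larger of the two over $j$ gives $e+\sum_j\max(u_j,v_j)$. Now use Example \ref{HalfExample}.

(iii): The lower bound holds since dimension and codimension cannot increase under surjections. Let $\CP_g$ be the polygon consisting of $g$ copies of $1/2$. Then $f_{\CP_g}=(F-V)^g$ and $h_\lambda(\CP_g)=g\min(\lambda,1-\lambda)$. Write $\delta=\delta(G)$. By Theorem \ref{MainTheorem2}(i) and \eqref{hBound}, the polygon $\CP_{\delta+1}$ lies strictly above $\CP_N$. So $N$ occurs in it by Theorem \ref{MainTheorem2}(iii).

(iv): Replacing $G$ by $G^l$, we may assume that $l=1$. The lower bound is as in (iii). Write $N=M/K$ with $M$ of polygon $\CP_N$, and choose $x$ as in Proposition \ref{Exchange}. By \eqref{hBound} we have $(F-V)^{\delta-1}\in\Fc$. Hence $(F-V)^{\delta+s-1}x\in\Fm^sM\subset K$. So $N$ occurs in $\CP_{\delta+s-1}$.
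\end{proof}

\begin{corollary} \label{BT1}
Let $G\neq 0$ be a local-local truncated Barsotti--Tate group of level one. Then $g(G)=\delta(G)$ if $G$ is the $p$-kernel of an abelian variety, and $g(G)=\delta(G)+1$ otherwise. The second case holds whenever $\dim\Lie G\neq\dim\Lie G^\vee$.
\end{corollary}
\begin{proof}
By Theorem \ref{AVTheorem}(iii) it suffices to show that an abelian variety of dimension $\delta(G)$ which contains $G$ has $p$-kernel $G$. Such a variety has $p$-rank zero, so its Dieudonn\'e module is a lattice $M$ surjecting onto $N$. By symmetry we may assume that $\delta(G)=\dim N/FN$. Then $M/FM\to N/FN$ is bijective. The operator $V$ induces bijections $M/FM\to VM/pM$ and $N/FN\to VN$. So the kernel of $M/pM\to N$ meets $VM/pM$ trivially. But $VM/pM$ is the kernel of the nilpotent operator $F$ on $M/pM$, which meets every non-zero submodule. Hence $M/pM=N$.
\end{proof}

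\begin{example}
Let $H_{m,n}$ be the minimal $p$-divisible group of dimension $m$ and codimension $n$, and let $X=H_{1,2}^2\times H_{3,1}$. Then $\delta(X^l[p])=5l$. By Oort's theorem \cite{OortMinimal}, a product of groups $H_{m,n}$ is determined up to isomorphism by its $p$-kernel. The Newton polygon of $X^l$ is not symmetric, so $g(X^l[p])=5l+1$. In contrast, an abelian variety containing $X^l$ has the slopes $1/3$ and $2/3$ at least $2l$ times each, and the slopes $1/4$ and $3/4$ at least $l$ times each. So its dimension is at least $10l$.
\end{example}

\begin{remark}
Without a condition on the exponent of $G$, the difference $\gss(G)-\delta(G)$ is unbounded. Indeed, for a lattice $M$ with polygon $\CP_g$ we have $p^{-r}F^{2r+g-1}E\subset\Fc$. So Proposition \ref{Exchange} gives $F^{2r+g-1}M\subset p^rM$. Now let $X$ be a local-local $p$-divisible group with a slope $\lambda<1/2$. If $F^t$ kills the module of $X[p^r]$, then $t\lambda\geq r$. Hence $\gss(X[p^r])\geq r(1/\lambda-2)+1$, while $\delta(X[p^r])$ does not depend on $r$.
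\end{remark}

\end{document}
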